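\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,paralist}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sx}{\mathbb{S}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
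\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Second-order theory for block maxima of multivariate GARCH processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Limit theorems for estimators based on block maxima of a time series assume a rate at which the distribution of the maxima, or its copula, approaches the extreme value limit. For GARCH processes, no such rate seems to be known. We derive one, together with the second-order terms, for multivariate GARCH models with volatility spillovers. Let $2\alpha$ be the tail index and $m$ the block length. The error has three sources. The intercept of the volatility equation contributes a term of order $m^{-1/\alpha}$. The duration of volatility bursts contributes a term of order $(\log m)/m$, which takes over when the variance is infinite. The poles of an explicit Mellin transform contribute powers of $m$ whose exponents may be complex, and these can make the usual second-order condition fail. Each of the three is shown to dominate in some model. The limit copula has continuous partial derivatives. As a consequence, the empirical copula of the block maxima is asymptotically normal for an explicit range of block lengths, under conditions that concern the model only.
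\end{abstract}

\section{Introduction}

The block maxima method replaces the distribution of a maximum over $m$ observations by its limit as $m\to\infty$. This causes a bias, and the speed at which the bias vanishes determines how long the blocks must be and how accurate an estimator can be. For a multivariate series, the copula $C_m$ of the componentwise maxima is replaced by an extreme value copula $C_\infty$. B\"ucher and Segers (2014) proved that the empirical copula of $k$ block maxima estimates $C_\infty$ at the rate $k^{-1/2}$, provided that $C_\infty$ is smooth and that $\sqrt{k}(C_m-C_\infty)$ converges. They verified the last hypothesis in an example with independent observations. Their paper ends by asking what can be said about $C_m$ and $C_\infty$ for standard time series models, and it singles out convergence rates for GARCH models.

Hypotheses of the same kind run through the later literature; see Berghaus and B\"ucher (2018), B\"ucher and Segers (2018), Carl et al.\ (2025) and the review by B\"ucher and Zhou (2021). The bias corrections of Zou et al.\ (2021) rest on the stronger \emph{second-order condition}
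\begin{equation}\label{eq:SO}
 C_m-C_\infty=\phi(m)\{S+o(1)\}\quad\text{uniformly on }[0,1]^d,
\end{equation}
with $\phi$ positive and regularly varying and $S\not\equiv0$. For independent observations, this condition is analysed in B\"ucher et al.\ (2019).

The extremes of GARCH processes are well understood to first order. The theory starts from Kesten (1973) and Goldie (1991) and is developed in de Haan et al.\ (1989), St\u aric\u a (1999), Mikosch and St\u aric\u a (2000), Basrak et al.\ (2002), Guivarc'h and Le Page (2016) and Laurini et al.\ (2022). The results that go further concern the stationary distribution or the renewal theorem behind it. Goldie (1991) and Buraczewski et al.\ (2015) bound the error in the tail asymptotics for scalar and similarity recursions. Baek et al.\ (2009) identify, in a weak sense, a second-order tail term in the scalar case. Boyer (2016) gives a logarithmic rate in the renewal theorem for matrix products. We are not aware of a rate of convergence for the maxima, even for the univariate ARCH(1) process.

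This paper answers the question for GARCH models with constant conditional correlations and volatility spillovers. Under density and nondegeneracy conditions, it covers models of arbitrary dimension and order with finite variance, and first-order models with infinite variance, IGARCH included. The copula $C_\infty$ is smooth, and $C_m-C_\infty$ always decays like a power of $m$. Let $2\alpha$ be the tail index of the observations. Unless a certain transfer operator has a fixed point of homogeneity degree close to $\alpha$, and given enough moments of the innovations, we find
\[
 C_m-C_\infty=
 \begin{cases}
  m^{-1/\alpha}\{S+o(1)\}&\text{if }\alpha>1,\\
  m^{-1}\log m\,\{S+o(1)\}&\text{if }\alpha\le1,
 \end{cases}
\]
with an explicit function $S$. Fixed points of degree close to $\alpha$ produce larger terms, which we determine as well. These may oscillate in $\log m$, and we construct a GARCH model for which \eqref{eq:SO} is false. The same expansions hold for the joint distribution function of the maxima.

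The proof compares the process with the one obtained by switching off the intercept. Inserting the exceedance probability of the latter into the former yields an exact formula for the distribution of the maximum, equation \eqref{eq:identity} below. This is a pathwise version of the implicit renewal argument of Goldie (1991). The exceedance probability is then expanded, together with its gradient, by a Mellin transform and an operator version of the decomposition of Stone (1966).

Section~\ref{sec:model} introduces the model. Section~\ref{sec:main} states the expansions and their statistical consequences. The examples in Section~\ref{sec:examples} show that all three regimes occur, and Section~\ref{sec:conclusion} discusses what remains open. The proofs are in Appendices~\ref{app:main} and~\ref{app:examples}.

\section{Model, notation, and assumptions}\label{sec:model}

Let $(Z_t)_{t\in\mathbb Z}$ be i.i.d.\ random vectors in $\RR^d$ and put $\Ec=[0,\infty)^N\setminus\{0\}$. We consider a GARCH model in state space form,
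\begin{equation}\label{eq:model}
 X_{t,j}=(\bc H_t)_j^{1/2}Z_{t,j},\qquad
 H_{t+1}=\omega+\ba\,(X_{t,1}^2,\dots,X_{t,d}^2)^\top+\bb H_t .
\end{equation}
Here $\omega\in\Ec$, and $\ba$, $\bb$, $\bc$ are nonnegative matrices of sizes $N\times d$, $N\times N$ and $d\times N$. Section~\ref{sub:ccc} puts the CCC-GARCH$(p,q)$ model into this form. The state satisfies $H_{t+1}=A_tH_t+\omega$, where
\[
 A_t=A(Z_t),\qquad A(z)=\ba\diag(z_1^2,\dots,z_d^2)\,\bc+\bb .
\]
Write $|\cdot|$ for the $\ell^1$-norm, $\|\cdot\|$ for the associated operator norm and $e_j$ for the $j$th unit vector. Put $\Pi_0=I$, $\Pi_n=A_{n-1}\cdots A_0$ and
\[
 \kappa(s)=\lim_{n\to\infty}(\E\|\Pi_n\|^s)^{1/n},\qquad
 \chi=-\lim_{n\to\infty}n^{-1}\log\|\Pi_n\|\quad\text{(a.s.)}.
\]
The next two conditions are in force throughout.

\begin{condition}\label{cond:coef}\mbox{}
\begin{compactenum}[(i)]
\item Some power of $\ba\bc+\bb$ has positive entries only, and $\bc$ has no zero row.
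\item The matrix $[\ba,\bb\ba,\dots,\bb^{N-1}\ba]$ has rank $N$.
\end{compactenum}
\end{condition}

\begin{condition}\label{cond:inn}\mbox{}
\begin{compactenum}[(i)]
\item The vector $Z_0$ has a continuous density $f$ with $f(z)\le K(1+|z|)^{-d-2\nu}$ for some $K<\infty$ and $\nu>1$, and $\PP(Z_{0,j}>0)>0$ for all $j$.
\item There is $\alpha\in(0,\nu)$ such that $\kappa(\alpha)=1$ and $\kappa<1$ on $(0,\alpha)$.
\item If $\alpha\le1$, then all entries of $\bc$ are positive, and those of $\bb$ are all positive or all zero.
\end{compactenum}
\end{condition}

Gaussian and multivariate Student innovations satisfy (i), and for them (ii) amounts to the usual stationarity condition $\chi>0$. We have $\alpha>1$ if and only if $\E A_0$ has spectral radius less than one, that is, if and only if the variance is finite. We work with the stationary solution $H_t=\sum_{n\ge0}A_{t-1}\cdots A_{t-n}\,\omega$.

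Let $M_{m,j}=\max(X_{1,j},\dots,X_{m,j})$ and let $C_m$ be the copula of $(M_{m,1},\dots,M_{m,d})$. It is convenient to parametrize the distribution function by reciprocal squared thresholds:
\[
 G_m(v)=\PP\bigl(M_{m,j}\le m^{1/(2\alpha)}v_j^{-1/2},\ j=1,\dots,d\bigr),\qquad v\in[0,\infty)^d .
\]
For $x\in\Ec$ and $w\in[0,\infty)^d$, put $\xi_{t,j}=\max(Z_{t,j},0)^2$ and
\begin{equation}\label{eq:R}
 R(x,w)=\sup_{t\ge0}\max_j\, w_j\,\xi_{t,j}\,(\bc\Pi_tx)_j .
\end{equation}
This is the weighted maximum of the squared positive observations when the process starts at $x$ and has intercept zero. The expansions are expressed through
\[
 \Lambda(s,w)=s^{-1}\,\E\bigl[R(H_0,w)^s-R(H_0-\omega,w)^s\bigr],\qquad 0<\Re s<\alpha .
\]

A complex number $s$ with $\alpha<\Re s<\nu$ is called a \emph{resonance} if there is a continuously differentiable function $\psi\not\equiv0$ on $\Ec$ such that
\[
 \psi(tx)=t^s\psi(x),\qquad \E\psi(A_0x)=\psi(x)\qquad(t>0,\ x\in\Ec).
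\]
Let $\Rc$ be the set of resonances. If $N=1$, they are simply the roots of $\E A_0^s=1$ in that strip. Put $\alpha^*=\alpha+\min(\alpha,1)$. The following condition is needed for some statements only.

\begin{condition}\label{cond:crit}
We have $\alpha^*<\nu$, and no resonance has real part $\alpha^*$.
\end{condition}

\section{Main results}\label{sec:main}

\subsection{The distribution of the block maxima}

\begin{proposition}\label{prop:Lambda}
For every $\sigma<\nu$, only finitely many resonances satisfy $\Re s\le\sigma$. The function $\Lambda(\cdot,w)$ extends meromorphically to $0<\Re s<\min(\alpha+1,\nu)$, with poles only at $\alpha$ and at resonances. Put
\[
 V(w)=-\Res_{z=\alpha}\Lambda(z,w),\qquad V_s(w)=-\Res_{z=s}\Lambda(z,w).
\]
Then $V$ is continuous, homogeneous of degree $\alpha$ and positive off the origin, and $\partial V/\partial w_j$ exists and is continuous on $\{w_j>0\}$. Moreover, $\kappa'(\alpha)$ exists and is positive.
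\end{proposition}

Since $\Lambda(z,tw)=t^z\Lambda(z,w)$, the function $t\mapsto V_s(tw)$ is $t^s$ times a polynomial in $\log t$. Define
\begin{equation}\label{eq:delta}
 \delta_m=\begin{cases}m^{-1/\alpha}&\text{if }\alpha>1,\\ (\log m)/m&\text{if }\alpha\le1.\end{cases}
\end{equation}
If $\alpha\le1$, put
\[
 W=\tau V^2,\qquad \tau=\frac1\alpha\Bigl\{\frac1{\kappa'(\alpha)}+\frac{1(\alpha<1)}{\chi}\Bigr\}.
\]
If $\alpha>1$ and Condition~\ref{cond:crit} holds, let $W$ be given by \eqref{eq:W} below; it is continuous and homogeneous of degree $\alpha+1$.

\begin{theorem}[Expansion of the distribution function]\label{thm:df}
Fix $K_0>0$. The following statements hold as $m\to\infty$, uniformly over $|v|^\alpha\le K_0\log m$.
\begin{compactenum}[(i)]
\item For every $\sigma$ with $\alpha<\sigma<\min(\alpha^*,\nu)$,
\[
 -\log G_m(v)=V(v)+m\sum_{s\in\Rc,\ \Re s\le\sigma}V_s(m^{-1/\alpha}v)+O(m^{1-\sigma/\alpha}).
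\]
\item Under Condition~\ref{cond:crit},
\[
 -\log G_m(v)=V(v)+m\sum_{s\in\Rc,\ \Re s<\alpha^*}V_s(m^{-1/\alpha}v)+\delta_m\bigl\{W(v)+o(1)(1+|v|^{2\alpha})\bigr\}.
\]
\end{compactenum}
\end{theorem}

The logarithm in \eqref{eq:delta} has a simple interpretation. A volatility burst needs about $(\log m)/\{\alpha\kappa'(\alpha)\}$ steps to climb to the level of the maximum and about $(\log m)/(\alpha\chi)$ steps to subside. For $\alpha<1$, these periods are lost for the start of new bursts. For $\alpha=1$, the intercept starts new bursts at an undiminished rate during the descent, so that only the ascent counts.

\subsection{The copula of the block maxima}

For $u\in(0,1]^d$, put $x_j=-\log u_j$ and $v_j=\{x_j/V(e_j)\}^{1/\alpha}$, and define
\[
 L(x)=V(v),\qquad C_\infty(u)=\exp\{-L(x)\}.
\]
For a continuous function $D$ on $[0,\infty)^d$, homogeneous of a degree with positive real part, let
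\[
 \Sc[D](u)=-C_\infty(u)\Bigl\{D(v)-\sum_{j:\,x_j>0}\dot L_j(x)\,D(v_je_j)\Bigr\},
\]
where $\dot L_j=\partial L/\partial x_j$. Both $C_\infty$ and $\Sc[D]$ are set to zero if some $u_j$ is zero.

Let $\Pc$ be the set of resonances with $\Re s<\alpha^*$ that are poles of $\Lambda(\cdot,w)$ for some $w$, and put
\[
 \rho=\alpha^{-1}\min\bigl(\{\Re s:s\in\Pc\}\cup\{\alpha^*,\nu\}\bigr)-1\in(0,1].
\]
If $\Pc$ is not empty, let $\Pc_0$ consist of its elements of smallest real part, and let $p_0+1$ be the largest order of a pole at these points, over all $w$. For $s\in\Pc_0$, put
\[
 W_s(v)=-\frac{(-1/\alpha)^{p_0}}{p_0!}\lim_{z\to s}(z-s)^{p_0+1}\Lambda(z,v).
\]
This function is homogeneous of degree $s$, and not all $W_s$ vanish.

\begin{theorem}[Expansion of the copula]\label{thm:cop}
The function $C_\infty$ is an extreme value copula, and its $j$th partial derivative $\dot C_{\infty,j}$ is continuous on $\{u:0<u_j<1\}$. For every $\eta>0$,
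\[
 \sup_{u\in[0,1]^d}|C_m(u)-C_\infty(u)|=O(m^{-\rho+\eta}).
\]
Moreover, the following expansions hold uniformly on $[0,1]^d$.
\begin{compactenum}[(a)]
\item If $\Pc\ne\emptyset$, then
\[
 C_m-C_\infty=m^{-\rho}(\log m)^{p_0}\Bigl\{\sum_{s\in\Pc_0}m^{-\ii\Im s/\alpha}\,\Sc[W_s]+o(1)\Bigr\}.
\]
\item If $\Pc=\emptyset$, Condition~\ref{cond:crit} holds and $\alpha>1$, then
\[
 C_m-C_\infty=m^{-1/\alpha}\{\Sc[W]+o(1)\}.
\]
\item If $\Pc=\emptyset$, Condition~\ref{cond:crit} holds and $\alpha\le1$, then
\[
 C_m(u)-C_\infty(u)=-\tau\,\frac{\log m}{m}\Bigl[C_\infty(u)\Bigl\{L(x)^2-\sum_jx_j^2\dot L_j(x)\Bigr\}+o(1)\Bigr].
\]
The leading term does not vanish identically if $d\ge2$.
\end{compactenum}
\end{theorem}

The theorem also applies to any subvector of $X_t$, with $w$ restricted to the corresponding face of $[0,\infty)^d$ in the definitions of $\Pc$ and $p_0$. Condition \eqref{eq:SO} holds in case (c), and it holds in case (b) unless $\Sc[W]\equiv0$.

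\subsection{Estimating the limit copula}

Divide $X_1,\dots,X_n$ into $k=\lfloor n/m\rfloor$ blocks of length $m=m_n$, and let $\hat C_{n,m}$ be the empirical copula of the $k$ vectors of block maxima. Let $\mathbb C^\circ$ be a $C_\infty$-Brownian bridge and put
\[
 \mathbb C(u)=\mathbb C^\circ(u)-\sum_j\dot C_{\infty,j}(u)\,\mathbb C^\circ(u^{(j)}),\qquad u^{(j)}=(1,\dots,1,u_j,1,\dots,1).
\]

\begin{corollary}[Asymptotic normality]\label{cor:clt}
The process $\sqrt k(\hat C_{n,m}-C_\infty)$ converges weakly in $\ell^\infty([0,1]^d)$
\begin{compactenum}[(i)]
\item to $\mathbb C$, if $m=o(n)$ and $m\ge n^{\eta+1/(1+2\rho)}$ for some $\eta>0$;
\item to $\mathbb C+c^{-1/2-1/\alpha}\Sc[W]$ in case (b), if $m\sim c\,n^{\alpha/(\alpha+2)}$ with $c>0$;
\item to $\mathbb C+\frac13c^{-3/2}\Sc[W]$ in case (c), if $m\sim c\,(n\log^2n)^{1/3}$ with $c>0$.
\end{compactenum}
\end{corollary}

The rates of convergence in (ii) and (iii) are $n^{-1/(\alpha+2)}$ and $(n/\log n)^{-1/3}$. For returns with tail index four, case (b) thus calls for blocks of length about $\sqrt n$ and gives the rate $n^{-1/4}$. The same block lengths satisfy the hypotheses on the time series in Theorem~3.7 of B\"ucher and Segers (2014), which concerns the estimation of the Pickands dependence function.

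\section{Examples}\label{sec:examples}

\subsection{CCC-GARCH$(p,q)$ models}\label{sub:ccc}

In the model of Bollerslev (1990), as extended by Jeantheau (1998), the vector of conditional variances satisfies
\[
 \sigma_t^2=\omega_0+\sum_{i=1}^q\ba_iX_{t-i}^2+\sum_{i=1}^p\bb_i\sigma_{t-i}^2 ,
\]
with squares taken componentwise. Put $\bar p=\max(p,q)$ and set missing coefficients to zero. Let $H_t$ consist of blocks $H_t^{(1)}=\sigma_t^2,H_t^{(2)},\dots,H_t^{(\bar p)}$, where
\[
 H_{t+1}^{(i)}=\omega_0\,1(i=1)+\ba_iX_t^2+\bb_iH_t^{(1)}+H_t^{(i+1)},\qquad H_t^{(\bar p+1)}=0 .
\]
This is of the form \eqref{eq:model}. Condition~\ref{cond:coef}(i) holds if $\ba_1+\bb_1$ has positive entries and $\ba_{\bar p}+\bb_{\bar p}$ has no zero row. Condition~\ref{cond:coef}(ii) fails only on a proper algebraic subset of the parameter space, because it holds when $\ba_q=I$, $\bb_p=I\cdot1(p>q)$ and all other coefficients vanish. For $p=q=1$, it suffices that $\ba_1$ is invertible.

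Now let $p=q=1$, and let $\omega_0$, $\ba_1$ and $\bb_1$ have positive entries. Take $T=I+\eta\mathbf 1\mathbf 1^\top$ with small $\eta>0$ and use the state $T^{-1}\sigma_t^2$. The coefficients become $T^{-1}\omega_0$, $T^{-1}\ba_1$, $T^{-1}\bb_1T$ and $\bc=T$, and all their entries are positive. So Condition~\ref{cond:inn}(iii) holds as well.

\subsection{A common volatility}

The case $N=1$ contains the univariate GARCH(1,1) process. Here the term coming from the intercept never vanishes.

\begin{proposition}\label{prop:scalar}
Let $N=1$.
\begin{compactenum}[(i)]
\item Suppose that $1<\alpha<\nu-1$ and that $\E A_0^s\ne1$ whenever $\alpha<\Re s\le\alpha+1$. Then $W(v)<0$ for all $v\ne0$.
\item Let $A_0=aZ^2$ with $Z$ standard normal, and let $a=1$ (so $\alpha=1$) or $a=3^{-1/2}$ (so $\alpha=2$). Then $\E A_0^s\ne1$ whenever $\alpha<\Re s\le\alpha+1$.
\end{compactenum}
\end{proposition}

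\subsection{A factor model with a Gumbel--Hougaard limit}

Let $d=3$, $N=1$, $X_{t,j}=H_t^{1/2}Z_{t,j}$ and $H_{t+1}=1+aX_{t,3}^2$. Let $(Z_{t,1},Z_{t,2})=\varsigma_t(\Phi_{t,1}^{1/2},\Phi_{t,2}^{1/2})$, where $\varsigma_t$ is a fair random sign and $\PP(\Phi_{t,j}\le y)=\exp(-y^{-5})$. The variables $\varsigma_t,\Phi_{t,1},\Phi_{t,2},Z_{t,3}$ are independent. For the laws of $Z_{t,3}$ used below, Condition~\ref{cond:inn} holds with $\nu=4$.

\begin{proposition}\label{prop:factor}
Let $C_m$ be the copula of the block maxima of $(X_{t,1},X_{t,2})$. Then $C_\infty$ is the Gumbel--Hougaard copula with parameter $5/\alpha$, and the following holds.
\begin{compactenum}[(i)]
\item If $Z_{t,3}$ is standard normal and $a=3^{-1/2}$, then \eqref{eq:SO} holds with $\phi(m)=m^{-1/2}$.
\item If $Z_{t,3}$ is standard normal and $a=1$, then \eqref{eq:SO} holds with $\phi(m)=(\log m)/m$.
\item For $a=1$ and some symmetric, continuous, compactly supported density of $Z_{t,3}$, case (a) of Theorem~\ref{thm:cop} applies with a leading term that does not vanish, and \eqref{eq:SO} holds for no positive sequence $\phi(m)$ and no $S\not\equiv0$.
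\end{compactenum}
\end{proposition}

Log-periodic terms are known to appear at first order in the tails of recursions with arithmetic coefficients (Kevei, 2017). In (iii) they appear at second order, although the innovations have a density.

\section{Conclusion and discussion}\label{sec:conclusion}

For the GARCH models considered here, the smoothness and bias hypotheses of the block maxima method follow from the model equations. The bias is governed by the tail index and by the poles of $\Lambda$. Several questions are not settled by our results.
\begin{itemize}
\item[--] The orders in cases (a) and (b) of Theorem~\ref{thm:cop} are attained in the examples, but we have not characterized the parameters for which the leading term of the copula vanishes. When a resonance has real part exactly $\alpha^*$ and $\Pc$ is empty, we obtain only the upper bound.
\item[--] Condition~\ref{cond:coef}(i) excludes models without spillovers. These are typically asymptotically independent and call for other methods (Mentemeier and Wintenberger, 2022; Damek and Mentemeier, 2025). Higher-order models with infinite variance are not covered either.
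\item[--] Bias corrections built on \eqref{eq:SO} have no justification in the situation of Proposition~\ref{prop:factor}(iii). It would be useful to have a correction that allows for complex exponents.
\end{itemize}

\appendix

\section{Proofs for Section~\ref{sec:main}}\label{app:main}

The constants $K<\infty$ and $\varrho\in(0,1)$ may change from line to line. Let $\Sx=\{\theta\in\Ec:|\theta|=1\}$. Put $\sigma_0=1$ if $\alpha>1$ and $\sigma_0=\alpha/2$ otherwise. A function on $\Ec$ that appears in an expectation without an argument is evaluated at $H_0$.

For $0<\sigma<\alpha$ we have $\E\|\Pi_n\|^\sigma\le K\varrho^n$, and hence $\E|H_0|^\sigma<\infty$. Almost surely, $A_t$ has the same zero entries as $\ba\bc+\bb$. It therefore has no zero row or column, and $\Pi_n$ has positive entries for all $n$ from some $n_0$ on. Put $n_1=n_0+N$.

If $\alpha\le1$, Condition~\ref{cond:inn}(iii) implies that each column of $A_0$ is entrywise at most $K$ times any other column. Then
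\begin{equation}\label{eq:lower}
 |\Pi_nx|\ge\|\Pi_n\|\,|x|/K\qquad(n\ge0,\ x\in\Ec,\ \alpha\le1),
\end{equation}
and $\chi<\infty$, since $\E\log\|A_0\|>-\infty$. For all values of $\alpha$, it follows that
\begin{equation}\label{eq:grad}
 \|\Pi_n\|\,|\Pi_nx|^{\sigma-1}\le K\|\Pi_n\|^\sigma|x|^{\sigma-1}\qquad(\sigma_0\le\sigma\le\nu).
\end{equation}

\subsection{Smoothing and mixing}

\begin{lemma}\label{lem:smooth}
For $x\in\Ec$ and $z\in\RR^{dn_1}$, let $\Xi_x(z)$ be the state reached after $n_1$ steps of \eqref{eq:model} from $x$ with innovations $z$, the intercept being either $\omega$ or $0$. For $\psi\in L^1(\RR^{dn_1})$, the image of $\psi(z)\,dz$ under $\Xi_x$ has a density. As an element of $L^1(\RR^N)$, this density depends continuously on $(x,\psi)$.
\end{lemma}

\begin{proof}
Taking images does not increase total variation. We may therefore assume that $\psi$ is continuous, with compact support in an open orthant. On that orthant, all conditional variances are positive from time $n_0$ on. Regard $x$ and $z_0,\dots,z_{n_0-1}$ as parameters. The triangular map from $(z_t)_{n_0\le t<n_1}$ to the squared observations at the same times is a diffeomorphism that depends continuously on the parameters. The final state is obtained from these squared observations by a fixed linear map, which is onto by Condition~\ref{cond:coef}(ii), followed by a translation that is continuous in the parameters. By a change of variables and Fubini's theorem, the image has a density that is jointly continuous in $x$ and its argument. Its support is bounded, locally uniformly in $x$.
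\end{proof}

\begin{lemma}\label{lem:mix}
The $\beta$-mixing coefficients of $(H_t,Z_t)_t$ satisfy $\beta(n)\le K\varrho^n$.
\end{lemma}

\begin{proof}
Let $Q$ be the transition kernel of $H_t$ on $\{x\ge\omega\}$. The chain started at $x$ and the stationary chain, driven by the same innovations, differ at time $n$ by $\Pi_n(x-H_0)$, which tends to zero in probability. By Lemma~\ref{lem:smooth}, $x\mapsto Q^{n_1}(x,\cdot)$ is continuous in total variation. Hence $Q^n(x,\cdot)$ converges in total variation to the stationary law, uniformly on bounded sets. So the chain is irreducible and aperiodic, and bounded sets are small. For $\sigma=\min(1,\alpha/2)$ we have the drift inequality $\int|y|^\sigma Q^n(x,dy)\le K\varrho^n|x|^\sigma+K$. By Harris' theorem (Meyn and Tweedie, 2009, Theorem~16.0.1), the distance to the stationary law is at most $K\varrho^n(1+|x|^\sigma)$. Integrating over $x$ gives the claim.
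\end{proof}

\subsection{A renewal expansion and the proof of Proposition~\ref{prop:Lambda}}

Let $\Bc_\sigma$ be the Banach space of continuously differentiable complex functions on $\Ec$ with finite norm
\[
 \|\psi\|_\sigma=\sup_{x\in\Ec}|x|^{-\sigma}\bigl\{|\psi(x)|+|x|\max_i|\partial_i\psi(x)|\bigr\}.
\]
Let $\Hc_s$ be the subspace of $\Bc_{\Re s}$ of functions that are homogeneous of degree $s$. Multiplication by $|x|^{-s}$ identifies $\Hc_s$ with $\Hc_0$, and analyticity in $s$ refers to this identification. Put
\[
 P\psi(x)=\E\psi(A_0x),\quad \Delta\psi(x)=\psi(x)-\psi(x-\omega),\quad
 \hat\psi_s(x)=\int_0^\infty\psi(tx)\,t^{-s-1}dt .
\]
By \eqref{eq:grad}, the norm of $P^n$ on $\Bc_\sigma$ is at most $K\E\|\Pi_n\|^\sigma$ for $\sigma_0\le\sigma<\nu$. The restriction of $P$ to $\Hc_s$ is analytic in the strip $\sigma_0<\Re s<\nu$. If $\psi\in\Bc_\sigma\cap\Bc_{\sigma'}$, then $\hat\psi_s\in\Hc_s$ is analytic for $\sigma<\Re s<\sigma'$ and bounded in norm on closed substrips. Operators that commute with dilations, such as $P$, commute with this transform.

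Integration along the segment from $x-\omega$ to $x$ gives, for every $\sigma>0$,
\begin{equation}\label{eq:Delta}
 |\Delta\psi(x)|\le K\|\psi\|_\sigma|x|^{\sigma-1}\qquad(x\ge\omega).
\end{equation}
In particular, $\psi\mapsto\E\Delta\psi$ is a bounded functional on $\Bc_\sigma$ for $0<\sigma<\alpha+1$.

The construction in the next lemma goes back to Kesten (1973); compare Buraczewski and Mentemeier (2016).

\begin{lemma}\label{lem:PF}
There are a positive function $\varphi\in\Hc_\alpha$ and a finite measure $\ell$ on $\Sx$ such that $P\varphi=\varphi$, $\ell(P\psi)=\ell(\psi)$ for all $\psi\in\Hc_\alpha$, and $\ell(\varphi)=\E\Delta\varphi=1$. If $\alpha=1$, then $\varphi$ is linear. If $\Re s=\alpha$ and $0\ne\psi\in\Hc_s$ satisfies $P\psi=\psi$, then $s=\alpha$ and $\psi$ is a multiple of $\varphi$.
\end{lemma}

\begin{proof}
The Schauder--Tychonoff theorem yields probability measures $\ell,\ell^*$ on $\Sx$ and numbers $\lambda,\lambda^*>0$ such that
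\[
 \int\E\psi(A_0\theta)\,\ell(d\theta)=\lambda\ell(\psi),\qquad
 \int\E\psi(A_0^\top\theta)\,\ell^*(d\theta)=\lambda^*\ell^*(\psi)
\]
for all continuous $\psi$ that are homogeneous of degree $\alpha$. By iteration, $\ell^*$ is carried by vectors with positive coordinates. If $\alpha\le1$, the ratios of these coordinates are bounded. Hence $\varphi(x)=\int\langle x,\theta\rangle^\alpha\ell^*(d\theta)$ is positive, belongs to $\Hc_\alpha$, and satisfies $\Delta\varphi>0$ and $P\varphi=\lambda^*\varphi$. Since $P^n\varphi(\mathbf 1)\asymp\E\|\Pi_n\|^\alpha$, we get $\lambda^*=\kappa(\alpha)=1$. Integrating with respect to $\ell$ gives $\lambda=1$. Rescale $\varphi$ and $\ell$.

Let $\psi$ be as in the last statement, and let $|\psi/\varphi|$ be maximal at $\theta\in\Sx$. Since $\psi$ and $\varphi$ are both fixed by $P^{n_1}$, the function $\psi/\varphi$ takes the same value at $\Pi_{n_1}\theta$ as at $\theta$, almost surely. If $\Im s\ne0$, the level set in question meets every ray in a countable set and is thus a Lebesgue null set. This contradicts Lemma~\ref{lem:smooth}.

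So $s=\alpha$, and we may take $\psi$ real. Fix a positive matrix $M$ in the support of $\Pi_{n_1}$. By the same argument and continuity, the sets on which $\psi/\varphi$ is maximal and minimal are closed cones invariant under $M$. Both contain the Perron eigenvector of $M$, so $\psi/\varphi$ is constant.
\end{proof}

Define a measure $\mu$ on $\Ec$ by
\[
 \mu(\psi)=\frac1{\kappa'(\alpha)}\int_\Sx\int_0^\infty\psi(t\theta)\,t^{-\alpha-1}\,dt\,\ell(d\theta).
\]

\begin{lemma}\label{lem:renewal}
The derivative $\kappa'(\alpha)$ exists and is positive, and every strip $\Re s\le\sigma$ with $\sigma<\nu$ contains finitely many resonances. Let $g\in\Bc_{\sigma_0}\cap\Bc_\nu$ and $Ug=\sum_{n\ge0}P^ng$. The function $z\mapsto(I-P)^{-1}\hat g_z$ is meromorphic in $\sigma_0<\Re z<\nu$, with poles in $\{\alpha\}\cup\Rc$ only. Write $-U_sg$ for its residue at $s$. Then $U_\alpha g=\mu(g)\varphi$. If $\sigma\in(\alpha,\nu)$ is not the real part of a resonance, then
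\[
 \Bigl\|Ug-\mu(g)\varphi-\sum_{s\in\Rc,\ \Re s<\sigma}U_sg\Bigr\|_\sigma\le K_\sigma(\|g\|_{\sigma_0}+\|g\|_\nu).
\]
\end{lemma}

\begin{proof}
Fix $\sigma'\in(\sigma,\nu)$. All degrees below have real part in $[\sigma_0,\sigma']$.

\emph{Step 1: a decomposition of $P^{n_1}$.} For $\theta\in\Sx$, let $f_\theta$ and $\tilde f_\theta$ be the densities of $\PP(\Pi_{n_1}\theta\in\cdot\,)$ and of the matrix-valued measure $\E[\Pi_{n_1}^\top;\Pi_{n_1}\theta\in\cdot\,]$. Then
\[
 P^{n_1}\psi(t\theta)=\int f_\theta(y)\,\psi(ty)\,dy,\qquad
 (\nabla P^{n_1}\psi)(t\theta)=\int\tilde f_\theta(y)\,(\nabla\psi)(ty)\,dy .
\]
By Lemma~\ref{lem:smooth}, \eqref{eq:grad} and dominated convergence, $\theta\mapsto f_\theta$ is continuous in $L^1$ with weight $|y|^{\sigma_0}+|y|^{\sigma'}$. Likewise, $\theta\mapsto\tilde f_\theta$ is continuous for this weight divided by $|y|$. By the Arzel\`a--Ascoli theorem, $P^{n_1}$ is compact on every $\Hc_s$.

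Let $D_y=\diag(e^{y_1},\dots,e^{y_N})$ and $J\psi(x)=\int\psi(D_yx)\,\jmath(y)\,dy$, where $\jmath$ is a smooth probability density supported near the origin of $\RR^N$. Replacing $\psi$ by $\psi(D\,\cdot)$ in the last display amounts to replacing $f_\theta$ by $f_\theta(D^{-1}\cdot)/\det D$ and $\tilde f_\theta$ by $\tilde f_\theta(D^{-1}\cdot)D/\det D$. As $D\to I$, these operations converge to the identity, uniformly on compact subsets of the weighted $L^1$ spaces. We can therefore choose $\jmath$ such that
\[
 T=P^{n_1}(I-J)
\]
has norm at most $1/2$ on all spaces $\Bc_{\sigma''}$ with $\sigma_0\le\sigma''\le\sigma'$. For $\psi\in\Hc_s$ we have $\psi(D_{y+t\mathbf 1}x)=e^{st}\psi(D_yx)$. Two integrations by parts in the direction $\mathbf 1$ then show that $J$ has norm at most $K|s|^{-2}$ on $\Hc_s$.

\emph{Step 2: the poles.} For large $|\Im s|$, the operator $P^{n_1}=T+P^{n_1}J$ has norm at most $3/4$ on $\Hc_s$. So $(I-P)^{-1}=(I-P^{n_1})^{-1}\sum_{i<n_1}P^i$ is uniformly bounded there. For $\Re s<\alpha$, the spectral radius of $P$ is at most $\kappa(\Re s)<1$. By the analytic Fredholm theorem, $I-P^{n_1}$ is invertible off a discrete set, and $(I-P)^{-1}$ is meromorphic. At each of its poles, $1$ is an eigenvalue of $P$. This gives the claims on the number of resonances and, by Lemma~\ref{lem:PF}, on the location of the poles.

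On $\Hc_\alpha$, the eigenvalue $1$ is algebraically simple, since $(I-P)\psi=\varphi$ would give $\ell(\varphi)=0$. Its spectral projection is $\psi\mapsto\ell(\psi)\varphi$. By analytic perturbation theory (Kato, 1976, Chapter~VII), it continues to a simple eigenvalue that is analytic near $s=\alpha$. For real $s$ near $\alpha$, the eigenfunction is positive, so that the eigenvalue equals $\kappa(s)$. As $\kappa$ is convex and less than one on $(0,\alpha)$, we have $\kappa'(\alpha)>0$. Thus $U_\alpha g=\ell(\hat g_\alpha)\varphi/\kappa'(\alpha)=\mu(g)\varphi$.

\emph{Step 3: inversion.} Put $g_1=\sum_{i<n_1}P^ig$. From $Ug=P^{n_1}Ug+g_1$ we obtain
\[
 Ug=(I-T)^{-1}g_1+\psi,\qquad\psi=(I-T)^{-1}P^{n_1}J\,Ug .
\]
The first term belongs to $\Bc_{\sigma_0}\cap\Bc_{\sigma'}$, with norms at most $K(\|g\|_{\sigma_0}+\|g\|_\nu)$, and its transform is analytic. The transform of the second term,
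\[
 \hat\psi_z=(I-T)^{-1}P^{n_1}J(I-P)^{-1}\hat g_z,
\]
therefore has the same residues as $(I-P)^{-1}\hat g_z$. Its norm is at most $K|z|^{-2}(\|g\|_{\sigma_0}+\|g\|_\nu)$ for large $|\Im z|$, and on the whole line $\Re z=\sigma$. Mellin inversion gives $\psi=(2\pi\ii)^{-1}\int\hat\psi_z\,dz$ along any vertical line with $\sigma_0<\Re z<\alpha$. Moving this line to $\Re z=\sigma$ produces the terms $U_sg$ and an absolutely convergent integral with values in $\Bc_\sigma$.
\end{proof}

Kesten's theorem follows at once, in the form that we need.

\begin{lemma}\label{lem:tail}
As $t\downarrow0$, the measures $t^{-\alpha}\PP(tH_0\in\cdot\,)$ converge vaguely to $\mu$ on $\Ec$. Moreover, $\PP(|H_0|>y)\le Ky^{-\alpha}$, and $\E[\varphi(H_0);|H_0|\le y]\sim(\log y)/\kappa'(\alpha)$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Let $\psi$ be continuously differentiable with compact support in $\Ec$. Since $\psi=U\psi-PU\psi$ and since $A_0H_0$ has the law of $H_0-\omega$, we have $\E\psi=\E\Delta U\psi$. Apply this to $\psi(t\,\cdot)$. By Lemma~\ref{lem:renewal} and \eqref{eq:Delta}, we get $\E\psi(tH_0)=t^\alpha\mu(\psi)+O(t^\sigma)$ for some $\sigma>\alpha$. The other statements follow by summing over dyadic shells.
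\end{proof}

Let $R_n$ and $R_+$ be defined as in \eqref{eq:R}, with the supremum restricted to $0\le t<n$ and to $t\ge1$, respectively. Put
\[
 h(x,w)=\PP\{R(x,w)>1\},\qquad g(x,w)=\PP\{R(x,w)>1\ge R_+(x,w)\}.
\]
Then $g=h-Ph$ and $h(x,tw)=h(tx,w)$, and $h$ is nondecreasing in $x$.

\begin{lemma}\label{lem:h}
Uniformly over $|w|=1$, the norms $\|h\|_{\sigma_0}$, $\|g\|_{\sigma_0}$ and $\|g\|_\nu$ are bounded, and $h=Ug$. The functions $h$ and $g$ and their gradients in $x$ are jointly continuous in $(x,w)$.
\end{lemma}

\begin{proof}
Let $h_n(x)=\PP\{R_n(x,w)>1\}$, with $h_0=0$. Put $y_j=\{w_j(\bc x)_j\}^{-1/2}\in(0,\infty]$ and $\Zc=\{z:z_j\le y_j\text{ for all }j\}$. Conditioning on $Z_0$ gives
\[
 1-h_{n+1}(x)=\int_\Zc\{1-h_n(A(z)x)\}f(z)\,dz .
\]
We differentiate this relation and use induction. With $\bc_j^\top$ the $j$th row of $\bc$,
\begin{gather*}
 \nabla h_{n+1}(x)=\E[A_0^\top\nabla h_n(A_0x);Z_0\in\Zc]+b_n(x),\\
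 b_n(x)=\frac12\sum_jw_jy_j^3\,\bc_j\int_{\Zc\cap\{z_j=y_j\}}\{1-h_n(A(z)x)\}f(z)\,dz_{-j}.
\end{gather*}
The integral over the $j$th face is at most $K(1+y_j)^{-1-2\nu}$. So the $j$th summand is at most $Kw_jy_j^{2-2\sigma}$ for every $\sigma\in[0,\nu]$. As $\nu>1$, it vanishes when $y_j\to\infty$, and $b_n$ is jointly continuous in $(x,w)$. We also get
\[
 |b_n(x)|\le K|x|^{\sigma-1}\qquad(\sigma_0\le\sigma\le\nu),
\]
where the positivity of $\bc$ is used if $\sigma<1$. Iteration yields
\[
 \nabla h_n(x)=\sum_{t<n}\E\bigl[\Pi_t^\top b_{n-1-t}(\Pi_tx);R_t(x,w)\le1\bigr].
\]
By \eqref{eq:grad}, the $t$th term is at most $K\varrho^t|x|^{\sigma_0-1}$. By Markov's inequality, $0\le h-h_n\le K\varrho^n|x|^{\sigma_0}$. So $b_n$ converges locally uniformly to a function $b$ obeying the same bounds, and $\nabla h_n$ converges locally uniformly in $(x,w)$. This proves the claims on $h$.

Next, $g(x)=\E[1-h(A_0x);Z_0\notin\Zc]$ and $\nabla g(x)=b(x)-\E[A_0^\top\nabla h(A_0x);Z_0\notin\Zc]$. The event $Z_0\notin\Zc$ implies $|Z_0|^2\ge1/(K|x|)$. Hence $g(x)\le K\min(1,|x|^\nu)$, and the last expectation is at most $K|x|^{\sigma_0-1}\min(1,|x|^{\nu-\sigma_0})$. This bounds the norms of $g$. Finally, $h=Ug$ because $P^nh\to0$ in $\Bc_{\sigma_0}$.
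\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Lambda}]
For $\sigma_0<\Re s<\alpha$, we have $\hat h_s(x,w)=s^{-1}\E R(x,w)^s$. Therefore
\begin{equation}\label{eq:Lambda}
 \Lambda(s,w)=\E\Delta(I-P)^{-1}\hat g_s,\qquad \hat g_s(x,w)=s^{-1}\E[R(x,w)^s-R_+(x,w)^s].
\end{equation}
Lemma~\ref{lem:renewal} and \eqref{eq:Delta} give the continuation and show that $V_s(w)=\E\Delta U_sg$ and
\begin{equation}\label{eq:V}
 V(w)=\mu(g)=\frac1{\alpha\kappa'(\alpha)}\int_\Sx\E[R(\theta,w)^\alpha-R_+(\theta,w)^\alpha]\,\ell(d\theta).
\end{equation}
By Lemma~\ref{lem:h}, $\hat g_s\in\Hc_s$ is continuous in $w$, locally uniformly in $s$. So the functions $U_sg$, their gradients and all Laurent coefficients of $\Lambda$ are continuous in $w$.

Write $R=\max_jw_j\eta_j$ and $R_+=\max_jw_j\eta_j^+$, where $\eta_j$ and $\eta_j^+$ are the suprema over time in coordinate $j$. Almost surely, the terms in \eqref{eq:R} tend to zero, and these suprema are positive and attained.

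Suppose that $V(w)=0$ for some $w\ne0$. Then $\ell(P^n\hat g_\alpha)=0$ for all $n$. For $\ell$-almost all $\theta$, the supremum over $t\ge n$ in \eqref{eq:R} is then almost surely the same for all $n$. This forces $R=0$, a contradiction.

For $i\ne j$ and $t'\le t$, the variable $\xi_{t',i}(\bc\Pi_{t'}\theta)_i$ does not depend on $Z_{t,j}$. Since $Z_t$ has a density, it follows that for fixed $w\ne0$ the maximizing coordinates in $R$ and $R_+$ are almost surely unique. Let $w_j>0$. Then $R^\alpha-R_+^\alpha$ is almost surely continuously differentiable in $w_j$ near $w$. The derivative vanishes unless the term $t=0$ attains the supremum in \eqref{eq:R}, so it is at most $K|w|^\alpha|Z_0|^{2\alpha}/w_j$ in absolute value. By dominated convergence in \eqref{eq:V}, $\partial V/\partial w_j$ exists and is continuous on $\{w_j>0\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:df}}

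Put $w=m^{-1/\alpha}v$ and $\eps=|w|^\alpha$, and write $h=h(\cdot,w)$. Define
\[
 E_t=\bigl\{\max_jw_j\xi_{t,j}(\bc H_t)_j>1\bigr\},\qquad
 S_{a,b}=\bigcap_{a\le t<b}E_t^c,\qquad F_t=\PP(S_{0,t}),
\]
so that $G_m(v)=F_m$. Let $Y_t=|w|(1+|Z_t|^2)|H_t|$. As $Z_t$ is independent of $H_t$, Lemma~\ref{lem:tail} gives
\begin{equation}\label{eq:Y}
 \PP(Y_t>y\mid Z_t)\le K\eps\,(1+|Z_t|^2)^\alpha y^{-\alpha},\qquad
 E_t\subset\{Y_t>1/K\},\qquad|w||H_{t+1}|\le KY_t .
\end{equation}
In particular, $\PP(E_t)\le K\eps$. If $|v|^\alpha<m^{-2}$, all terms of the expansions are $O(m^{-2})$. We may thus assume that
\[
 m^{-3}\le\eps\le K_0(\log m)/m .
\]
Let $r=\lceil K_1\log m\rceil$, where $K_1$ is a sufficiently large constant. All estimates below are uniform in $w$.

\medskip\noindent\emph{Step 1: the function $h$.}
By Lemmas~\ref{lem:renewal} and~\ref{lem:h} and by scaling, if $\sigma\in(\alpha,\nu)$ is not the real part of a resonance,
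\begin{equation}\label{eq:hexp}
 \Bigl\|h-V(w)\varphi-\sum_{s\in\Rc,\ \Re s<\sigma}U_sg\Bigr\|_\sigma\le K|w|^\sigma .
\end{equation}
Use this with $\sigma$ close to $\alpha$ for $|w||x|\le1$, and Lemma~\ref{lem:h} for $|w||x|>1$. We get $\|h\|_\sigma\le K|w|^\sigma$ for $\sigma_0\le\sigma\le\alpha$. With the notation $[x]=\min(1,|w||x|)$, it follows from \eqref{eq:Delta} that
\begin{equation}\label{eq:hbounds}
 h(x)\le K[x]^\alpha,\qquad
 0\le\Delta h(x)\le\begin{cases}K|w|\,[x]^{\alpha-1}&\text{if }\alpha>1,\\ K\eps&\text{if }\alpha\le1.\end{cases}
\end{equation}
For $\sigma<\alpha+1$ as in \eqref{eq:hexp}, we also obtain
\begin{equation}\label{eq:EDh}
 \E\Delta h=V(w)+\sum_{s\in\Rc,\ \Re s<\sigma}V_s(w)+O(|w|^\sigma).
\end{equation}
By Lemma~\ref{lem:tail}, the part of $\E h$ that comes from $|H_0|>1/|w|$ is $O(\eps)$. So is the part that comes from $h-V(w)\varphi$ on $|H_0|\le1/|w|$. Hence
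\begin{equation}\label{eq:Eh}
 \E h=V(w)\log(1/|w|)/\kappa'(\alpha)+o(r\eps).
\end{equation}

\noindent\emph{Step 2: the effect of an earlier exceedance.}
For $n\ge1$, write
\begin{equation}\label{eq:split}
 H_0=\Pi'H_{1-n}+H',\qquad\Pi'=A_{-1}\cdots A_{1-n}.
\end{equation}
The pair $(\Pi',H')$ is independent of everything up to time $-n$ and of $H_{1-n}$, and $H'\le H_0$. Let $\eta>0$ and $\delta=\min(\eta,\alpha/2)$. Then $[H_0]^\eta\le K(|w|\|\Pi'\||H_{1-n}|)^\delta+K[H']^\eta$, and \eqref{eq:Y} gives $\E[(|w||H_{1-n}|)^\delta;E_{-n}]\le K\eps$. Therefore
\begin{equation}\label{eq:cluster}
 \E\bigl[[H_0]^\eta;E_{-n}\bigr]\le K\eps\bigl(\varrho^n+\E[H_0]^\eta\bigr).
\end{equation}
The last expectation is $O(|w|^\eta)$ for $\eta<\alpha$ and $O(r\eps)$ for $\eta=\alpha$. Since $\PP(E_0\mid H_0)\le h(H_0)$, we conclude from \eqref{eq:hbounds} that
\begin{equation}\label{eq:cluster2}
 \PP(E_{-n}\cap E_0)\le\E[h;E_{-n}]\le K\eps(\varrho^n+r\eps),\qquad
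 \E[\Delta h;E_{-n}]\le K\eps(|w|\varrho^n+\eps).
\end{equation}

\noindent\emph{Step 3: an exact formula.}
Put $a_t=\E[1-h(H_t);S_{0,t}]$. By the definition of $h$,
\[
 1-h(H_t)=\E\bigl[\{1-h(A_tH_t)\}1(E_t^c)\bigm|Z_{t'},\,t'<t\bigr].
\]
As $A_tH_t=H_{t+1}-\omega$, this gives $a_t=a_{t+1}+\E[\Delta h(H_{t+1});S_{0,t+1}]$. Write $\langle\Psi\rangle_t=\E[\Psi(H_0)\mid S_{-t,0}]$. Then $a_t=F_t(1-\langle h\rangle_t)$, and multiplying the ratios $a_{t-1}/a_t$ yields
\begin{equation}\label{eq:identity}
 -\log F_n=\sum_{t=1}^n\log\Bigl\{1+\frac{\langle\Delta h\rangle_t}{1-\langle h\rangle_t}\Bigr\}+\log\frac{1-\langle h\rangle_n}{1-\E h}.
\end{equation}
Step~4 shows that the denominators are positive.

\medskip\noindent\emph{Step 4: the conditional expectations.}
Let $\bar\eps=K\eps$ be the bound for $\PP(E_0)$. We claim that $F_{t+1}\ge(1-3\bar\eps)F_t$ for $t\le m$. If this holds up to time $t$, then $F_{(t-r)_+}\le2F_t$ and $F_t\ge(1-3\bar\eps)^m\ge m^{-K_2}$, where $K_2$ does not depend on $K_1$. By Lemma~\ref{lem:mix}, we can choose $K_1$ such that $\beta(r)$ and $\varrho^r$ are at most $m^{-K_2-6}$. Then $F_t-F_{t+1}\le\bar\eps F_{(t-r)_+}+\beta(r)\le3\bar\eps F_t$, which proves the claim by induction. In particular, $F_{t-i}/F_t=1+O(r\eps)$ for $i\le3r$, and $\beta(r)/F_t=O(\eps^2)$.

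Let $0\le\Psi\le1$. For $t\le3r$ we have $\langle\Psi\rangle_t=\{1+O(r\eps)\}(\E\Psi-\E[\Psi;S_{-t,0}^c])$. By \eqref{eq:EDh}, \eqref{eq:Eh} and \eqref{eq:cluster2},
\begin{equation}\label{eq:first}
 \langle h\rangle_t=\E h+O(\eps),\qquad\langle\Delta h\rangle_t=V(w)+o(\eps).
\end{equation}
Inserting this into \eqref{eq:identity} gives
\begin{equation}\label{eq:short}
 F_n=1-nV(w)+o(r\eps)\qquad(n\le3r).
\end{equation}

For $3r\le t\le m$, put $B_1=S_{-r,0}^c$ and $B_2=S_{-2r,-r}^c$. Then
\[
 \E[\Psi;S_{-t,0}]=\E[\Psi;S_{-t,-r}]-\E[\Psi;B_1\cap S_{-t,-2r}]+\E[\Psi;B_1\cap B_2\cap S_{-t,-2r}].
\]
In the last term, enlarge $S_{-t,-2r}$ to $S_{-t,-3r}$. Each of the three terms then factorizes up to an error $O(\beta(r))$, and we obtain
\[
 \langle\Psi\rangle_t=\frac{F_{t-r}}{F_t}\,\E\Psi-\{1+O(r\eps)\}\E[\Psi;B_1]+O\bigl(\E[\Psi;B_1\cap B_2]+\eps^2\bigr).
\]
We apply this three times. By \eqref{eq:cluster2}, $\PP(B_1\cap B_2)\le K\eps\sum_{n<2r}n(\varrho^n+r\eps)=O(\eps)$. So the choice $\Psi=1$ gives $F_{t-r}/F_t=1+\PP(B_1)+O(\eps)$. The choice $\Psi=h$ gives $\langle h\rangle_t=\E h+O(\eps)$ again. For $\Psi=\Delta h$, put $r'=1$ if $\alpha\le1$ and $r'=r$ if $\alpha>1$. Then $\E[\Delta h;B_1\cap B_2]=O(r'\eps^2)$, by \eqref{eq:hbounds} in the first case and by \eqref{eq:cluster2} in the second. Moreover,
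\begin{equation}\label{eq:B1}
 \E[\Delta h;B_1]=O(|w|\eps+r\eps^2).
\end{equation}
Hence $\langle\Delta h\rangle_t=\E\Delta h-\Cov(\Delta h,1_{B_1})+O(r'\eps^2)$.

It follows that for $t\ge3r$ the $t$th summand in \eqref{eq:identity} is $\lambda+O(r'\eps^2)$, where
\begin{equation}\label{eq:lambda}
 \lambda=(1+\E h)\,\E\Delta h-\Cov(\Delta h,1_{B_1}).
\end{equation}
By \eqref{eq:first}, the earlier summands are $\lambda+o(\eps)$. The last term of \eqref{eq:identity} is $O(\eps)$. Thus
\begin{equation}\label{eq:global}
 -\log G_m(v)=m\lambda+o(r\eps)+O(mr'\eps^2).
\end{equation}

\noindent\emph{Step 5: proof of (i).}
By \eqref{eq:Eh} and \eqref{eq:B1}, $\lambda=\E\Delta h+O(|w|\eps+r\eps^2)$. Use \eqref{eq:EDh} with an exponent slightly larger than the given $\sigma$, in order to absorb the powers of $\log m$.

\medskip\noindent\emph{Step 6: proof of (ii) for $\alpha>1$.}
Put
\[
 \bar h=h-V(w)\varphi-\sum_{s\in\Rc,\ \Re s<\alpha^*}U_sg .
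\]
By Condition~\ref{cond:crit} and \eqref{eq:hexp}, for small $\delta>0$,
\begin{equation}\label{eq:hbar}
 \|\bar h\|_{\alpha^*\pm\delta}\le K|w|^{\alpha^*\pm\delta}.
\end{equation}
From \eqref{eq:lambda},
\[
 \lambda=V(w)+\sum_{s\in\Rc,\ \Re s<\alpha^*}V_s(w)+\E\Delta\bar h-\E[\Delta h;B_1]+O(r\eps^2).
\]
Write $w=tw_t$, where $t=|w|\to0$ along a sequence for which $w_t\to w_0$. Lemma~\ref{lem:tail} has the following consequence. Suppose that $\psi_t(x_t)\to\psi(x)$ whenever $t\omega\le x_t\to x\in\Ec$, and that $|\psi_t(x)|\le K\min(|x|^{\alpha+\delta},|x|^{\alpha-\delta})$ for $x\ge t\omega$. Then $t^{-\alpha}\E\psi_t(tH_0)\to\mu(\psi)$.

Let $\partial_\omega$ denote the derivative in $x$ in the direction $\omega$. First take
\[
 \psi_t(x)=\int_0^1\partial_\omega\bar h(x-yt\omega,w_t)\,dy ,
\]
for which $\Delta\bar h(H_0)=t\psi_t(tH_0)$. By \eqref{eq:hbar} and the joint continuity of the gradient,
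\[
 t^{-\alpha-1}\E\Delta\bar h\to\int\partial_\omega\bar h(x,w_0)\,\mu(dx).
\]
Next, fix $n$ and take $\psi_t(x)=t^{-1}\E[\Delta h(H_n)1(S_{0,n}^c)\mid tH_0=x]$. We have $\Delta h\le Kt$ by \eqref{eq:hbounds}. So Markov's inequality gives $\psi_t(x)\le K_n\min(1,|x|^\sigma)$ for a fixed $\sigma\in(\alpha,\nu)$. Given $tH_0=x_t$, we have $tH_i\to\Pi_ix$ for $i\le n$. Since $\PP\{R_n(x,w_0)=1\}=0$, bounded convergence shows that
\[
 \psi_t(x_t)\to\E[\partial_\omega h(\Pi_nx,w_0);R_n(x,w_0)>1].
\]
This identifies the limit of $t^{-\alpha-1}\E[\Delta h;S_{-n,0}^c]$. By \eqref{eq:cluster2}, replacing $S_{-n,0}^c$ by $B_1$ changes this quantity by at most $K\varrho^n+Krt^{\alpha-1}$, and $rt^{\alpha-1}\to0$. Consequently, the function
\begin{equation}\label{eq:W}
 W(w)=\int\partial_\omega\bar h(x,w)\,\mu(dx)-\lim_{n\to\infty}\int\E\bigl[\partial_\omega h(\Pi_nx,w);R_n(x,w)>1\bigr]\,\mu(dx)
\end{equation}
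is well defined and homogeneous of degree $\alpha+1$, and
\[
 \E\Delta\bar h-\E[\Delta h;B_1]=W(w)+o(|w|^{\alpha+1}).
\]
As the sequence $w_t$ was arbitrary, $W$ is continuous and the remainder is uniform. The claim follows from \eqref{eq:global}, because $(\log m)/m=o(m^{-1/\alpha})$.

\medskip\noindent\emph{Step 7: proof of (ii) for $\alpha\le1$.}
Define $\bar h$ as in Step~6, now with $\alpha^*=2\alpha$. By \eqref{eq:hbar}, \eqref{eq:Delta} and Lemma~\ref{lem:tail}, we have $\E\Delta\bar h=O(\eps^2)$. Here the exponent $\alpha^*+\delta$ suffices if $\alpha<1$, while both exponents are used if $\alpha=1$.

For small $\delta>0$, \eqref{eq:hexp} and \eqref{eq:hbounds} give $|\Delta(h-V(w)\varphi)(x)|\le K\eps[x]^\delta$. By \eqref{eq:cluster},
\[
 \Cov(\Delta h,1_{B_1})=V(w)\Cov(\Delta\varphi,1_{B_1})+O(\eps^2).
\]
If $\alpha=1$, then $\Delta\varphi=1$ and the last covariance is zero.

Let $\alpha<1$. Then $\Delta\varphi$ is bounded and continuous on $\{x\ge\omega\}$ and vanishes at infinity. Put $n^*=\log(1/|w|)/\chi$, and take $K_1$ so large that $r\ge2n^*$. Splitting $B_1$ into the events $T_n=S_{-r,-n}\cap E_{-n}$ gives
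\[
 \Cov(\Delta\varphi,1_{B_1})=\sum_{n=1}^r\E[\Delta\varphi-1;T_n],
\]
and every summand is $O(\eps)$. By \eqref{eq:lower}, $|w||H_{1-n}|\ge Y_{-n}\|A_{-n}\|/\{K(1+|Z_{-n}|^2)\}$. Since $\|A_{-n}\|>0$ almost surely, \eqref{eq:Y} implies that
\[
 \eps^{-1}\PP\bigl(E_{-n}\cap\{|w||H_{1-n}|\notin[1/y,y]\}\bigr)\to0\qquad(y\to\infty),
\]
uniformly in $w$ and $n$. Off this event, $|\Pi'H_{1-n}|$ in \eqref{eq:split} is comparable to $\|\Pi'\|/|w|$ on $E_{-n}$, again by \eqref{eq:lower}.

Fix $\eta\in(0,1)$ and recall that $n^{-1}\log\|\Pi_n\|\to-\chi$. Uniformly over $n\le(1-\eta)n^*$, we have $\|\Pi'\|/|w|\to\infty$ in probability, so the $n$th summand is $-\PP(T_n)+o(\eps)$. Uniformly over $n\ge(1+\eta)n^*$, we have $\|\Pi'\|/|w|\to0$ in probability, while $H'$ is independent of $T_n$ and converges in law to $H_0$. As $\E\Delta\varphi=1$, the $n$th summand is then $o(\eps)$. The remaining summands contribute $O(\eta r\eps)$. Letting $\eta\downarrow0$ and using \eqref{eq:short}, we obtain
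\[
 \Cov(\Delta\varphi,1_{B_1})=-(F_{r-\lfloor n^*\rfloor}-F_r)+o(r\eps)=-n^*V(w)+o(r\eps).
\]

In both cases, \eqref{eq:Eh} and \eqref{eq:lambda} now give
\[
 \lambda=V(w)+\sum_{s\in\Rc,\ \Re s<\alpha^*}V_s(w)+\alpha\tau\,V(w)^2\log(1/|w|)+o(r\eps^2).
\]
Insert this into \eqref{eq:global}, and note that $\alpha\log(1/|w|)=\log m+O(\log\log m)$ if $|v|\ge1$, while $V(v)^2\log|v|$ is bounded if $|v|\le1$. \qed

\subsection{Proofs of Theorem~\ref{thm:cop} and Corollary~\ref{cor:clt}}

\begin{proof}[Proof of Theorem~\ref{thm:cop}]
We have $V(v)\ge|v|^\alpha/K$. For large $K_0$, Theorem~\ref{thm:df} shows that $G_m$ and $e^{-V}$ are $O(m^{-2})$ on $|v|^\alpha=K_0\log m$. By monotonicity, the same holds for larger $|v|$. Part~(i) of that theorem therefore gives $\sup_v|G_m-e^{-V}|=O(m^{-\rho+\eta})$.

Regard $G_m(v)$ as a function $\tilde G_m(u)$ of $u\in(0,1]^d$, and put $u_j'=\tilde G_m(u^{(j)})$. By Sklar's theorem, $C_m(u')=\tilde G_m(u)$. As $C_m$ is Lipschitz,
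\[
 |C_m(u)-C_\infty(u)|\le|u'-u|+|\tilde G_m(u)-C_\infty(u)|=O(m^{-\rho+\eta}).
\]
So $C_\infty$ is a copula, and it is max-stable because $L$ is homogeneous of degree one. We have $\dot C_{\infty,j}(u)=C_\infty(u)\dot L_j(x)/u_j$ with $0\le\dot L_j\le1$. The smoothness claim thus follows from Proposition~\ref{prop:Lambda}.

In case (a), put $\gamma_m=m^{-\rho}(\log m)^{p_0}$ and $D_m=\sum_{s\in\Pc_0}m^{-\ii\Im s/\alpha}W_s$. In cases (b) and (c), put $\gamma_m=\delta_m$ and $D_m=W$. In case (a), compute the residues of $m^{-z/\alpha}\Lambda(z,v)$ and use Theorem~\ref{thm:df}(i) with $\sigma$ slightly above $\alpha(1+\rho)$. In the other cases, use Theorem~\ref{thm:df}(ii). Each time,
\[
 -\log G_m(v)=V(v)+\gamma_m\{D_m(v)+o(1)(1+|v|)^K\}\qquad(|v|^\alpha\le K_0\log m).
\]
Hence, uniformly on $(0,1]^d$,
\[
 \tilde G_m=C_\infty+\gamma_m\Theta_m+o(\gamma_m),\qquad\Theta_m(u)=-C_\infty(u)D_m(v).
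\]
The functions $\Theta_m$ extend to a bounded equicontinuous family on $[0,1]^d$, and $\Theta_m(u^{(j)})=0$ for $u_j\in\{0,1\}$. We have $u_j'-u_j=\gamma_m\Theta_m(u^{(j)})+o(\gamma_m)$. The derivative $\dot C_{\infty,j}$ is bounded, and it is uniformly continuous when $u_j$ stays away from $0$ and $1$. Therefore, uniformly in $u$,
\begin{align*}
 C_m(u')-C_\infty(u')&=\{\tilde G_m(u)-C_\infty(u)\}-\{C_\infty(u')-C_\infty(u)\}\\
 &=\gamma_m\Bigl\{\Theta_m(u)-\sum_j\dot C_{\infty,j}(u)\,\Theta_m(u^{(j)})+o(1)\Bigr\}.
\end{align*}
The expression in braces is $\Sc[D_m](u)+o(1)$, with $\Sc$ extended linearly. By equicontinuity, it equals $\Sc[D_m](u')+o(1)$. The points $u'$ cover all points whose coordinates exceed the exponentially small numbers $\PP(M_{m,j}\le0)$. At the remaining points, both sides of the claimed expansions are $o(\gamma_m)$.

Finally, Euler's identity shows that $L(x)^2-\sum_jx_j^2\dot L_j(x)$ equals $L(\mathbf 1)\{L(\mathbf 1)-1\}$ at $x=\mathbf 1$. If this were zero, we would have $L(x)=\max_jx_j$, which is not differentiable for $d\ge2$.
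\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clt}]
We use Corollary~3.6 of B\"ucher and Segers (2014). It applies to a stationary series with continuous margins for which $C_m\to C_\infty$ and $\dot C_{\infty,j}$ is continuous on $\{0<u_j<1\}$. It suffices that $m\to\infty$, $m=o(n)$ and $(k+m/l_n)\beta(l_n)\to0$ for some integers $l_n\to\infty$ with $l_n=o(m)$. If $\sqrt k(C_m-C_\infty)$ converges uniformly to a function $S$, the conclusion is that $\sqrt k(\hat C_{n,m}-C_\infty)$ converges weakly to $\mathbb C+S$. By Lemma~\ref{lem:mix} we can take $l_n=\lceil\log^2n\rceil$. The other hypotheses, and the three limits $S$, follow from Theorem~\ref{thm:cop}.
\end{proof}

\section{Proofs for Section~\ref{sec:examples}}\label{app:examples}

For $N=1$, the function $\kappa(s)=\E A_0^s$ is defined for complex $s$, and $P$ acts on $\Hc_s$ as multiplication by $\kappa(s)$.

\begin{proof}[Proof of Proposition~\ref{prop:scalar}]
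(i) We have $\bar h=h-V(w)\varphi$, so $\bar h-P\bar h=g$. By \eqref{eq:hbar}, we may take transforms at $s=\alpha+1$. An integration by parts gives
\[
 \int_0^\infty\bar h'(x)\,x^{-\alpha-1}dx=(\alpha+1)\int_0^\infty\bar h(x)\,x^{-\alpha-2}dx=\frac{(\alpha+1)\,\hat g_{\alpha+1}(1)}{1-\kappa(\alpha+1)}<0,
\]
because $g\ge0$, $g\not\equiv0$ and $\kappa(\alpha+1)>1$. So the first integral in \eqref{eq:W} is negative. The limit subtracted from it is nonnegative, since $h$ is nondecreasing.

(ii) Here $\kappa(s)=(2a)^s\,\Gamma(s+\frac12)/\Gamma(\frac12)$. Let $\sigma\ge\alpha$, $t>0$ and $x_n=\sigma+\frac12+n$. The product formula for the Gamma function gives
\[
 |\kappa(\sigma+\ii t)|=\kappa(\sigma)\prod_{n\ge0}\Bigl(1+\frac{t^2}{x_n^2}\Bigr)^{-1/2},\quad
 \arg\kappa(\sigma+\ii t)=t\,\frac{\kappa'(\sigma)}{\kappa(\sigma)}+\sum_{n\ge0}\Bigl(\frac t{x_n}-\arctan\frac t{x_n}\Bigr).
\]
The modulus increases in $\sigma$ and decreases in $t$. The argument is positive and increases in $t$. It also increases in $\sigma$, its derivative being $\sum_nt/(x_n^2+t^2)$.

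Now take $\sigma=\alpha+1$ and $t=3$. Using $|\Gamma(\frac12+\ii t)|^2=\pi/\cosh(\pi t)$, we find that the squared modulus is less than $0.27$ for $a=1$ and less than $0.61$ for $a=3^{-1/2}$. Using $y-\arctan y\le y^3/3$, we find that the argument is less than $5.3$ and $4.3$, respectively. Throughout $\alpha<\sigma\le\alpha+1$, the modulus is therefore less than one for $t\ge3$, and the argument lies in $(0,2\pi)$ for $0<t\le3$. For $t=0$ we have $\kappa(\sigma)>1$, and negative $t$ are covered by conjugation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
Let $w=(w_1,w_2,0)$ and $|w|_5=(w_1^5+w_2^5)^{1/5}$. The variable $\max(w_1\xi_{t,1},w_2\xi_{t,2})$ has the law of $|w|_5\,\xi_{t,1}$ and is independent of the volatility process. So $G_m$ and $\Lambda$, and with them $V$, $W$ and $W_s$, depend on $w$ through $|w|_5$ only. This identifies $C_\infty$.

Let $D(v)=c|v|_5^s$ with $c\ne0$ and $\Re s>\alpha$. On the diagonal $x_1=x_2>0$,
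\begin{equation}\label{eq:nondeg}
 D(v)-\sum_j\dot L_j(x)D(v_je_j)=c\,v_1^s\,(2^{s/5}-2^{\alpha/5})\ne0 .
\end{equation}
Thus $\Sc[D]\not\equiv0$. Parts (i) and (ii) now follow from Theorem~\ref{thm:cop} and Proposition~\ref{prop:scalar}.

For (iii), take $w=e_1$ and write $R=R(1,e_1)$. By \eqref{eq:Lambda},
\[
 s\Lambda(s,e_1)=\frac{c_1(s)\,c_2(s)}{1-\kappa(s)},\qquad
 c_1(s)=\E[H_0^s-(H_0-1)^s],\quad c_2(s)=\E[R^s-R_+^s].
\]
We first evaluate these functions for the discrete law $\PP(A_0=2)=1/4$, $\PP(A_0=0)=3/4$. Then $\kappa(s)=2^{s-2}$, which equals one at $s_1=2+2\pi\ii/\log2$. With $n$ geometric, taking each value $n\ge0$ with probability $\frac34 4^{-n}$, we have
\[
 H_0\overset{d}{=}2^n(2-2^{-n}),\qquad R\overset{d}{=}2^n\max_{0\le i\le n}2^{-i}\xi_{i,1}.
\]
For $\Re s<2$, we have $c_1(s)=\{1-\kappa(s)\}\E H_0^s$ and $c_2(s)=\{1-\kappa(s)\}\E R^s$. Letting $s\to s_1$ horizontally, we obtain by Abel summation
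\[
 c_1(s_1)=\tfrac34\,2^{s_1}=3,\qquad c_2(s_1)=\tfrac34\,\E\bigl(\sup_{i\ge0}2^{-i}\xi_{i,1}\bigr)^{s_1}.
\]
Let $i_0$ be the first $i\ge0$ with $\varsigma_i=1$. Given the signs, the supremum has the law of $2^{-i_0}y\,\Phi_{0,1}$ for some $y\in[1,(32/31)^{1/5}]$. Now $2^{-i_0s_1}=4^{-i_0}$, the number $y^{s_1}$ has positive real part, and $\E\Phi_{0,1}^{s_1}=\Gamma(1-s_1/5)\ne0$. Hence $c_2(s_1)\ne0$.

Choose symmetric continuous densities for $Z_{0,3}$ such that $A_0=Z_{0,3}^2$ takes values in $[0,3]$ and converges in law to the discrete law above. We may realize this convergence almost surely. Then $\kappa$ converges locally uniformly on $\Re s>0$, and $\alpha\to2$. Since $\kappa(3/2)\to2^{-1/2}<1$, the variables $H_0$ and $R_+$ converge in $L^{3/2}$. Near $s_1$, we have $|H_0^s-(H_0-1)^s|\le|s|H_0^{\Re s-1}$ and $|R^s-R_+^s|\le2\xi_{0,1}^{\Re s}$. So $c_1$ and $c_2$ converge uniformly in a neighbourhood of $s_1$.

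By Hurwitz's theorem, for a density far enough along the sequence, $1-\kappa$ has a zero near $s_1$ at which $c_1c_2\ne0$. This zero is not real, so it is a resonance by Lemma~\ref{lem:renewal}, and it belongs to $\Pc$. Thus case (a) of Theorem~\ref{thm:cop} applies, and by \eqref{eq:nondeg} not all functions $\Sc[W_s]$ vanish.

No resonance is real, since $\kappa>1$ on $(\alpha,\infty)$. For each $u$, the sum in case (a) is therefore a real trigonometric polynomial in $\log m$ without constant term. Either it is identically zero, or its lower limit is negative and its upper limit is positive. Suppose that \eqref{eq:SO} holds. At a point where $S\ne0$, the difference $C_m-C_\infty$ eventually has constant sign. The polynomial at that point is thus zero, and so $\phi(m)=o(m^{-\rho}(\log m)^{p_0})$. But then the polynomial is zero at every $u$, which is a contradiction.
\end{proof}

\end{document}
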